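\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newenvironment{remark}{\par\medskip\noindent\textbf{Remark: }}{\par\medskip}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent\textbf{#1: }}{\hfill$\Box$\par\medskip}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\E{\mathbb E}\def\P{\mathbb P}
\def\a{\alpha}\def\b{\beta}\def\g{\gamma}\def\d{\delta}\def\e{\varepsilon}
\def\s{\sigma}\def\o{\omega}\def\L{\Lambda}\def\phi{\varphi}\def\CC{\mathcal C}

\begin{document}
\title{Kac-compatibility of non-Gibbsianness:\\ from mean-field to lattice models with general spins}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Van Enter and K\"ulske conjectured that the parameter region in which a transformed Kac model on $\Z^d$ is non-Gibbsian converges, as the interaction range grows, to the non-Gibbs region of the transformed mean-field model. We prove one half of this conjecture and disprove the other.
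(1) For general compact spins, every generic bad empirical measure of the mean-field model produces a bad configuration on $\Z^d$, $d\ge2$, at all large finite ranges. No symmetry is assumed.
(2) Under independent spin flips, the Kac--Ising model can lose the Gibbs property strictly earlier than the Curie--Weiss model. For $1<\b<3/2$ this happens whenever the Fourier transform of the Kac function takes a negative value, as it does for the indicator of a ball.
(3) For these spin flips the mean-field transition time is nevertheless optimal: at any earlier time some Kac function gives a Gibbs measure.
As applications we treat diffusing rotators with any number of components, and decimation.
\end{abstract}

\section{Introduction}

A local transformation of a Gibbs measure, such as a stochastic time-evolution or a coarse-graining, can destroy the Gibbs property \cite{EFS,EFHR}. The usual cause is a phase transition of the original spins conditioned on a special configuration of the transformed ones. On the lattice these hidden transitions are hard to locate. In mean field they can be computed, and sharp thresholds are known in many cases \cite{HK,KL,FHM1}. K\"ulske and Opoku \cite{KO} gave the general framework for compact spins: the limiting conditional probabilities of the transformed system are governed by the minimizers of a constrained rate function.

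The two theories use different definitions. On the lattice one asks for continuity in a configuration, and in mean field for continuity in an empirical measure. Does the second notion say anything about the first? Van Enter and K\"ulske \cite{EK} made this question precise. Let ${\rm nG}(\g)$ be the set of parameters for which the transformed lattice model with a Kac interaction of range $1/\g$ is non-Gibbs, and let ${\rm nG(MF)}$ be its mean-field counterpart. They conjectured that, ``usually'',
\begin{equation}\label{conj}
{\rm nG}(\g)\longrightarrow{\rm nG(MF)}\qquad\text{as }\g\downarrow0,
\end{equation}
possibly only in high dimension. They called this property Kac-compatibility and proposed it as a research program.

Later work considered interactions whose range is proportional to the size of the system. Fern\'andez, den Hollander and Mart\'inez \cite{FHM2} treated spin flips in this way and left the analysis of non-constant conditioning profiles open. For the fuzzy Potts model such profiles do not move the mean-field threshold \cite{JK,HKK}. These results concern a sequential Gibbs property of mean-field type. They do not address infinite-volume measures at fixed $\g$, which are the subject of \eqref{conj}.

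Phase transitions at fixed small $\g$ have been proved using spin-flip symmetry \cite{CP,BZ}, Pirogov--Sinai theory \cite{LMP,GM,DMPV}, and reflection positivity for a modified interaction \cite{HJLP}. Without symmetry, these proofs tune a real parameter to the coexistence point. Here the parameters are given, and only the conditioning configuration can be tuned. It may take just two values per site, and it breaks translation invariance. A random choice does not help in $d=2$, where disorder rounds first-order transitions \cite{AW}.

We now describe our results. Section \ref{s2} contains the definitions. In Section \ref{s3} we prove the main result, Theorem \ref{main}. If a constrained mean-field rate function has exactly two minimizers, both non-degenerate and both selectable by the conditioning, then the lattice model is non-Gibbs for all small $\g$. This holds for every $d\ge2$ and every Kac function. For injective kernels, such as spin flips and heat kernels, the interactions covered are dense among those which are non-Gibbs in mean field.

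In Section \ref{s4} we turn to the time-evolved Ising model. Theorem \ref{ising} shows that \eqref{conj} fails there in every dimension $d\geq2$: a periodically modulated conditioning can become bad before any homogeneous one does. It also shows that the Curie--Weiss transition time is the supremum of the lattice transition times over all Kac functions. In this model, therefore, mean-field theory computes the part of the lattice non-Gibbs region that is common to all Kac functions. We do not determine the limit of ${\rm nG}(\g)$ for each individual Kac function. Section \ref{s5} treats rotators and decimation.

The proof of Theorem \ref{main} uses no cluster expansion. We build the conditioning from layers of two types, each slightly favoring one phase, and choose every new layer against the current imbalance. The chain rule for entropy shows that the free energy of each phase is additive up to a small surface term. Balancing slabs then balances all finite volumes, and a Peierls argument applies. It follows that layers at arbitrarily large distances interact, which is incompatible with the Gibbs property. This part is carried out in the Appendix. The induction over volumes goes back to Zahradn\'ik \cite{Za}, and the decomposition of the free energy by Jensen's inequality to Lebowitz, Mazel and Presutti \cite{LMP}.

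\section{Generalities on Kac Models and their Transforms}\label{s2}

\subsection{Set-up}
Let $S$ and $S'$ be compact metric spaces with a priori probability measures $\a$ and $\a'$, where $\a'$ has full support. The transformation is given by a density $k\ge0$ such that $k(\s,\eta)\a(d\s)\a'(d\eta)$ has marginals $\a$ and $\a'$. We assume that $\eta\mapsto k(\cdot,\eta)$ is continuous into $L^1(\a)$, and we put $\a_\eta=k(\cdot,\eta)\a$. Spin flips, heat kernels and finite coarse-grainings are of this form.

Let $g:S\to\R^l$ be bounded and measurable, with a non-singular covariance matrix under every $\a_\eta$. Write $\CC$ for the closed convex hull of $g(S)$. For $F\in C^2(\R^l)$ the mean-field Hamiltonian is $NF(N^{-1}\sum_{x=1}^Ng(\s_x))$, as in \cite[Section 4]{KO}.

A \emph{Kac function} is an even, bounded, Riemann integrable function $J\ge0$ on $\R^d$, with compact support and integral one, which is bounded below by a positive constant near the origin. Put $J_\g(0)=0$ and $J_\g(x)=c_\g J(\g x)$ for $x\in\Z^d\setminus\{0\}$, where $c_\g$ makes $\sum_xJ_\g(x)=1$. The Kac model is defined by $\a$ and the formal Hamiltonian
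\begin{equation}\label{HM}
H_\g(\s)=\sum_xF\Big(\sum_yJ_\g(x-y)g(\s_y)\Big).
\end{equation}
When $F(m)=-\b|m|^2/2$ with $\b>0$, we also allow the usual pair Hamiltonian
\begin{equation}\label{HP}
H_\g(\s)=-\frac\b2\sum_{x,y}J_\g(x-y)\,g(\s_x)\cdot g(\s_y).
\end{equation}

\subsection{Transforms and bad configurations}
Let $\mu$ be a Gibbs measure for $H_\g$. Its transform is
$$\mu'(d\eta)=\int\mu(d\s)\prod_xk(\s_x,\eta_x)\a'(d\eta_x).$$

\begin{defn}
A configuration $\eta\in(S')^{\Z^d}$ is \emph{good} if some version of the conditional law under $\mu'$ of the spin at the origin, given all other spins, is weakly continuous at $\eta$. Otherwise it is \emph{bad}.
\end{defn}
A Gibbs measure for a continuous, absolutely summable interaction has no bad configuration \cite{EFS}.

The marginal of $\mu'$ in a finite volume $\L$ has the continuous positive density
$$\varrho_\L(\eta)=\int\mu(d\s)\prod_{x\in\L}k(\s_x,\eta_x).$$
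For $\L\ni0$ let $\pi_\L=\varrho_\L/\varrho_{\L\setminus\{0\}}$. By the DLR equations, $\pi_\L(\eta)$ is the integral of $k(\cdot,\eta_0)$ against an $\a$-density that does not depend on $\eta_0$ and is bounded above and below uniformly in $\L$ and $\eta$. So the functions $\eta_0\mapsto\pi_\L(\eta)$ form an equicontinuous family, bounded away from $0$ and $\infty$.

\begin{lem}\label{goodlem}
Let $\eta$ be good and $\e'>0$. There is $R$ such that $|\log\pi_{\L_1}(\eta^1)-\log\pi_{\L_2}(\eta^2)|\le\e'$ whenever $\L_1,\L_2\supset[-R,R]^d$ and $\eta^1=\eta^2=\eta$ on $[-R,R]^d$.
\end{lem}
\begin{pf}
Fix $f\in C(S')$. For almost every conditioning, $\int f(\eta_0)\pi_\L\,\a'(d\eta_0)$ is an average of the conditional expectations of $f$ in the version that is continuous at $\eta$. It is therefore close to their value at $\eta$, for almost all conditionings in a small open cylinder around $\eta$ and all $\L$ containing its base. Since $\pi_\L$ is continuous and $\a'$ has full support, ``almost all'' can be replaced by ``all''. On an equicontinuous bounded family of densities, weak convergence is uniform convergence.
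\end{pf}

\subsection{The constrained mean-field problem}
For a probability measure $\nu'$ on $S'$ put
$$z_\eta(u)=\int e^{u\cdot g}d\a_\eta,\qquad\phi_{\nu'}(u)=\int\log z_\eta(u)\,\nu'(d\eta),\qquad W_{\nu'}=F+\phi_{\nu'}^*,$$
where $*$ denotes the Legendre transform. The function $W_{\nu'}$ is the constrained rate function of \cite{KO}, contracted to the mean of $g$. A minimizer $m$ satisfies $m=\nabla\phi_{\nu'}(u)$ with $u=-\nabla F(m)$, and $\phi^*_{\nu'}$ is smooth near $m$.

We recall Theorem 3.11 of \cite{KO}, where $\log k$ is assumed bounded. If the minimizer is unique, the limiting conditional law of a transformed spin is proportional to $z_\eta(u)\a'(d\eta)$. If it is unique for every $\nu'$, the transformed mean-field model is Gibbs.

For $F=-\b|m|^2/2$, Legendre duality shows that $W_{\nu'}$ and
\begin{equation}\label{dual}
\Psi_{\nu'}(m)=\tfrac\b2|m|^2-\phi_{\nu'}(\b m)
\end{equation}
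have the same global minimizers. A minimizer is non-degenerate for one function if and only if it is for the other.

\begin{defn}\label{coex}
We call $\nu'$ a \emph{coexistence point} if $W_{\nu'}$ has exactly two global minimizers $m^1,m^2$, both with positive definite Hessian, and
\begin{equation}\label{visible}
\min\Delta<\nu'[\Delta]<\max\Delta,\qquad\text{where}\quad\Delta(\eta)=\log\frac{z_\eta(u^1)}{z_\eta(u^2)},\quad u^s=-\nabla F(m^s).
\end{equation}
\end{defn}

\begin{remark}
\textbf{1.} Adding to $\nu'$ a small mass at $\eta$ selects $m^1$ if $\Delta(\eta)>\nu'[\Delta]$, and $m^2$ if $\Delta(\eta)<\nu'[\Delta]$. The two limiting kernels differ because $\Delta$ is not constant. So a coexistence point is a bad empirical measure.

\textbf{2.} This is the generic form of badness. Suppose that $f\mapsto\int f\,d\a_{\cdot}$ is injective and that some $W_{\nu'}$ has minimizers $m^1\ne m^2$. Then $u^1\ne u^2$, so $\Delta$ is not constant. Add a small positive multiple of $|m-m^1|^2|m-m^2|^2$ to $F$. This leaves exactly two minimizers, both non-degenerate. Next mix $\nu'$ with a much smaller amount of $\a'$, and restore the equality of the two minima by a small linear term in $F$. The result is a coexistence point for an interaction arbitrarily close to $F$.
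\end{remark}

\section{Two-layer Kac Models and Non-Gibbsianness of Transformed Systems}\label{s3}

\begin{thm}\label{main}
Let $d\ge2$, let $J$ be a Kac function, and suppose that the mean-field model has a coexistence point. There is $\g_0>0$ such that, for all $\g<\g_0$ and every translation-invariant Gibbs measure $\mu$ for $H_\g$, the transform $\mu'$ has a bad configuration.

Moreover, there is $\e_0>0$ such that this remains true, with the same $\g_0$, under the following perturbations. One may change $\log k$ by at most $\e_0$. One may add to $H_\g$ the sum of the translates of a function bounded by $\e_0$ which depends on the spins within twice the range of $J_\g$.
\end{thm}

We prove a more general statement, in which $\nu'$ may vary periodically in space. This will be needed in Section \ref{s4}.

\subsection{Calibrated profiles}
Rescaling $J$ only reparametrizes $\g$, so we may assume that $J$ is supported in the ball of radius $1/4$. Choose $\rho$, the reciprocal of an integer, such that $J$ is bounded below by a positive constant on the ball of radius $3\sqrt d\rho$. Put $Q=[0,1)^d$ and $Q^+=[-\rho,1+\rho]^d$. Let $B=\{-1,0,1\}^d$, and for finite $\L\subset\Z^d$ set
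$$\L^\circ=\{i:i+B\subset\L\},\qquad\partial\L=\L\setminus\L^\circ.$$

For a measurable $m:\R^d\to\CC$, the energy density $\mathfrak h(m)(r)$ is $F(J*m(r))$ in case \eqref{HM} and $-\frac\b2m(r)\cdot J*m(r)$ in case \eqref{HP}. Let $r\mapsto\nu'_r$ be weakly continuous and $\Z^d$-periodic, and write $\phi_r=\phi_{\nu'_r}$. For a given $R_0$ we use the truncated transform
$$I_r(m)=\max_{|u|\le R_0}\big[u\cdot m-\phi_r(u)\big].$$
Since $\phi_r$ is uniformly convex on this ball, the maximizer $\nabla I_r(m)$ is Lipschitz in $m$, uniformly in $r$.

\begin{defn}\label{calib}
The profile $(\nu'_r)$ is \emph{calibrated} if there are $R_0$, continuous periodic functions $u^1,u^2$ with $|u^s|<R_0$, and an $L^2$-continuous functional $e(m)$ of the restriction of $m$ to $B+Q$, such that the following hold with $m^s(r)=\nabla\phi_r(u^s(r))$.
\begin{enumerate}
\item[(i)] Uniformly in $m$ and in boxes $\L\subset\Z^d$,
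$$\sum_{i\in\L}e(m(i+\cdot))=\int_{\L+Q}\big[\mathfrak h(m)(r)+I_r(m(r))\big]dr+{\rm const}\cdot|\L|+O(|\partial\L|).$$
\item[(ii)] We have $m^1(r)\ne m^2(r)$ for all $r$, and for some $c,C>0$
$$c\min_s\int_{Q^+}|m-m^s|^2\le e(m)\le C\min_s\int_{B+Q}|m-m^s|^2.$$
\item[(iii)] With $\Delta_r(\eta)=\log[z_\eta(u^1(r))/z_\eta(u^2(r))]$, there are $\eta_\pm\in S'$ such that
$$A_\pm:=\pm\int_Q\big(\Delta_r(\eta_\pm)-\nu'_r[\Delta_r]\big)dr>0.$$
\end{enumerate}
\end{defn}

\begin{thm}\label{general}
If $d\ge2$ and a calibrated profile exists, then all conclusions of Theorem \ref{main} hold.
\end{thm}

Theorem \ref{main} follows from Theorem \ref{general} and the next lemma. We write $\asymp$ for equality up to positive constant factors.

\begin{lem}\label{constant}
A coexistence point, viewed as a constant profile, is calibrated.
\end{lem}
\begin{pf}
Condition (iii) is \eqref{visible}. Take $R_0>1+\sup_\CC|\nabla F|$. Then $I=\phi^*_{\nu'}$ near $m^1$ and $m^2$, and $I(m)=\inf_{m'}[\phi^*_{\nu'}(m')+R_0|m-m'|]$. Together with non-degeneracy and compactness this gives
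$$\tilde W(m):=F(m)+I(m)-\min W_{\nu'}\asymp\min_s|m-m^s|^2\qquad\text{on }\CC.$$
Put $n=J*m$. In the cases \eqref{HM} and \eqref{HP} respectively, define
\begin{align*}
\mathfrak e(r)&=\tilde W(n(r))+\big[J*I(m)\big](r)-I(n(r)),\\
\mathfrak e(r)&=\tilde W(m(r))+\frac\b4\int J(r-r')|m(r)-m(r')|^2dr'.
\end{align*}
Then $e=\int_Q\mathfrak e$ satisfies (i). We claim that
\begin{equation}\label{density}
\mathfrak e(r)\asymp\min_s\int J(r-r')|m(r')-m^s|^2dr'.
\end{equation}
In the pair case this is immediate, except that the upper bound contains the additional term $|m(r)-m^s|^2$, which is harmless for (ii). In case \eqref{HM} the Jensen gap $J*I(m)-I(n)$ lies between $0$ and a multiple of the variance $\int J(r-r')|m(r')-n(r)|^2dr'$. It is also bounded below by such a multiple when $n(r)$ is near $m^1$ or $m^2$, since $I$ is convex everywhere and uniformly convex there. For other $n(r)$ the term $\tilde W$ is bounded below. This proves the claim, and with it the upper bound in (ii).

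Tile $Q^+$ by cubes of side $\rho$. By the lower bound in \eqref{density} and the choice of $\rho$, any two touching cubes $q,q'$ satisfy $e\ge c\min_s\int_{q\cup q'}|m-m^s|^2$. If $e$ is below a fixed threshold, the minimizing $s$ is the same for overlapping pairs, hence for all pairs. Summation then gives the lower bound in (ii). Above the threshold that bound is trivial.
\end{pf}

\subsection{A layered block model}\label{blocks}
We isolate the structure that remains after coarse-graining. Let $X$ be a measurable space with a label map $\ell:X\to\{1,2\}$, functions $D_1,D_2:X\to[0,K]$, two finite measures $\lambda_\pm$, and an interaction $U:X^B\to\R$. Put $b_1(\pm)=\pm\d$ and $b_2(\pm)=0$. For $s=1,2$ and $a=\pm$ we assume:
\begin{enumerate}
\item[(B1)] $\displaystyle\int_{\ell=s}e^{\kappa ND_s}d\lambda_a\le e^{N(b_s(a)+\e)}$ \ and \ $\lambda_a(\ell=s,\,D_s\le\e)\ge e^{N(b_s(a)-\e)}$.
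\item[(B2)] $-\e\le U(\xi)\le\e+K\sum_{j\in B}D_s(\xi_j)$, \ and $U(\xi)\ge\kappa$ unless all labels $\ell(\xi_j)$, $j\in B$, agree.
\end{enumerate}
A word $\o=\o_1\cdots\o_{|\o|}$ in the letters $\pm$ defines the slab $\{1,\dots,|\o|\}\times\Z^{d-1}$. Its site $i$ carries the measure $\lambda_i=\lambda_{\o_{i_1}}$. Write $U_i$ for the translate of $U$ by $i$. For finite $\L$ in the slab put
\begin{equation}\label{Z}
Z(\L)=\int\exp\Big(-N\sum_{i\in\L^\circ}U_i\Big)\prod_{i\in\L}\lambda_i(d\xi_i).
\end{equation}
Finally let $\L_M(\o)=\{1,\dots,|\o|\}\times\{1,\dots,M\}^{d-1}$ and $P_M(\o)=(NM^{d-1})^{-1}\log Z(\L_M(\o))$.

\begin{prop}\label{block}
Given $d\ge2$ and $\kappa,K>0$, there are $c_0,C_0>0$ with the following property. Let $\d\le c_0$, $\e\le c_0\d$ and $N\ge N_0(d,\kappa,K,\e)$. For every $R$ there is a word $v$ of length $R$ such that the words $\o^\pm=v(\pm)^{30}v$ satisfy the following. For every $n$ there are signs $a_1,\dots,a_n$, of which $n_\pm$ equal $\pm$, such that for all large $M$
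\begin{equation}\label{nonadd}
\frac{n_+}nP_M\big((\o^+)^n\big)+\frac{n_-}nP_M\big((\o^-)^n\big)-P_M(\o^{a_1}\cdots\o^{a_n})\ge\frac{n\d}4-C_0.
\end{equation}
\end{prop}
The places where the three long words differ are separated by $2R$ layers. Thus \eqref{nonadd} exhibits an interaction between layers which does not decay with their distance. The proof is given in the Appendix.

\subsection{Proof of Theorem \ref{general}}
\textbf{Step 1: Block variables.} Fix a small $\d>0$ and put
$$\nu^\pm_r=\Big(1-\frac\d{A_\pm}\Big)\nu'_r+\frac\d{A_\pm}\,\d_{\eta_\pm},\qquad\phi^\pm_r=\phi_{\nu^\pm_r},\qquad\hat b_s(a)=\int_Q(\phi^a_r-\phi_r)(u^s(r))\,dr.$$
By (iii), $\hat b_1(\pm)-\hat b_2(\pm)=\pm\d$.

Divide $Q$ into $n_0^d$ equal cells. Divide $\Z^d$ into blocks of side $L=n_0\lfloor1/(n_0\g)\rfloor$ and volume $N=L^d$, each identified with a translate of $Q$. Choose two configurations $\eta^\pm$ on a block such that, as $\g\downarrow0$, the empirical measure in the cell with center $r$ converges to $\nu^\pm_r$. Below, $o(1)$ refers to $\g\downarrow0$ followed by $n_0\to\infty$.

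Let $X=S^N$ be the space of spin configurations in a block. To a spin configuration we associate the function $m$ which equals, on each cell, the average of $g(\s_x)$ over that cell. For $\xi\in X$ put $D_s(\xi)=\int_Q|m-m^s|^2$ and $D=\min(D_1,D_2)$, and let $\ell(\xi)$ be a minimizing index.

Since $J$ is Riemann integrable, the terms of $H_\g$ indexed by $x$ in the block $0$ add up to $N[\int_Q\mathfrak h(m)+{\rm err}]$. Here ${\rm err}=o(1)$ uniformly, and it depends only on the blocks in $B$. With $c$ from (ii) and $\kappa_1=c/6$, define
\begin{align*}
U&=e(m)+{\rm err}-3\kappa_1D(\xi_0)+3^{-d}\kappa_1\sum_{j\in B}D(\xi_j),\\
\lambda_a(d\xi)&=\exp\Big(N\Big[\int_QI_r(m(r))dr-2\kappa_1D(\xi)-\hat b_2(a)\Big]\Big)\prod_x\a_{\eta^a_x}(d\s_x).
\end{align*}
For a word $\o$ let $\eta^\o$ be the configuration with pattern $\eta^{\o_{i_1}}$ in block $i$. Let $\hat\L$ be the union of the blocks of $\L=\L_M(\o)$. The DLR equations and (i) give
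\begin{equation}\label{link}
\log\varrho_{\hat\L}(\eta^\o)=\log Z(\L)+N\sum_{i\in\L}\hat b_2(\o_{i_1})+c(\L)+O(N|\partial\L|),
\end{equation}
where $c(\L)$ does not depend on the letters of $\o$.

\medskip\noindent\textbf{Step 2: Conditions (B1) and (B2).} We show that they hold with $\e=C_1\d^2$, where $\kappa$, $K$ and $C_1$ do not depend on $\d$, $n_0$ or $\g$.

By (ii), $U-{\rm err}\ge e/2+3^{-d}\kappa_1\sum_{j\in B}D(\xi_j)$. The upper bound on $U$ also follows from (ii). Suppose that the labels on $B$ do not all agree. Let $s$ attain the minimum on the left of (ii), and take $j\in B$ with $\ell(\xi_j)\ne s$. The set $Q^+\cap(j+Q)$ has volume at least $\rho^d$. The integral of $|m^1-m^2|^2$ over it is at most $2e/c+2D(\xi_j)$. So $U$ is bounded below by a positive constant, and (B2) holds.

Under $\prod_x\a_{\eta^a_x}$ the cell averages obey a large deviation principle with speed $N$, by the G\"artner--Ellis theorem \cite{DZ}. The rate function is the average over the cells of $(\phi^a_r)^*(m)$, with $r$ the center of the cell. The function $\phi^a_r-\phi_r$ is $C\d$-Lipschitz. Taking $u=\nabla I_r(m)$, so that $|u-u^s(r)|\le C|m-m^s(r)|$, we get
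$$I_r(m)-(\phi^a_r)^*(m)\le(\phi^a_r-\phi_r)(u)\le(\phi^a_r-\phi_r)(u^s(r))+\kappa_1|m-m^s(r)|^2+C\d^2.$$
Varadhan's lemma now gives the first bound in (B1) for any $\kappa\le\kappa_1$.

For the second bound, take the cell values $m=\nabla\phi^a_r(u^s(r))=m^s(r)+O(\d)$. For this choice $D_s\le C\d^2+o(1)$, the label is $s$, and
$$I_r(m)-(\phi^a_r)^*(m)\ge(\phi^a_r-\phi_r)(u^s(r)).$$
The large deviation lower bound completes (B1).

The perturbations in Theorem \ref{main} change $U$ by at most $\e_0$ and $\lambda_a$ by a factor between $e^{-N\e_0}$ and $e^{N\e_0}$. They are absorbed by enlarging $C_1$ and taking $\e_0\le\d^2$. We now fix $\d$ small, then $n_0$ large, then $\g$ small, so that Proposition \ref{block} applies.

\medskip\noindent\textbf{Step 3: A bad configuration.} Consider all configurations which agree at each site with one of the periodic extensions of $\eta^+$ and $\eta^-$. Together with their translates they form a compact set $\mathcal X$ over a finite alphabet. Suppose that all elements of $\mathcal X$ are good. By compactness, Lemma \ref{goodlem} holds with $\e'=\d/1000$ and a single $R$ for all $\eta\in\mathcal X$. Take the words $\o^\pm$ of Proposition \ref{block} for this $R$.

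In a concatenation of $n$ such words, change one piece from $\o^-$ to $\o^+$, site by site in a fixed order. At most $30NM^{d-1}$ sites change. As $\mu$ is translation-invariant, each step changes $\log\varrho_{\hat\L}$ by a difference of two values of $\log\pi$. This increment is determined up to $2\e'$ by the configuration within distance $R$, except at $O(M^{d-2})$ sites near the lateral boundary, where it is bounded.

Hence the total change equals a number $E_M$ up to an error $(60\e'+o_M(1))NM^{d-1}$, where $E_M$ depends neither on the position of the piece nor on the other pieces. Starting from $(\o^-)^n$, we reach $\o^{a_1}\cdots\o^{a_n}$ after $n_+$ such changes and $(\o^+)^n$ after $n$ of them.

Form the combination \eqref{nonadd} and use \eqref{link}. The terms $E_M$, $\hat b_2$ and $c(\L)$ all cancel. Letting $M\to\infty$ we obtain
$$\frac{n\d}4-C_0\le120\,n\e'+C,$$
with $C$ independent of $n$. This is false for large $n$. So $\mathcal X$ contains a bad configuration.\hfill$\Box$

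\section{Kac-compatibility for the Time-evolved Ising Model}\label{s4}

Let $S=S'=\{\pm1\}$ with uniform a priori measures, let $g(\s)=\s$, and take the pair Hamiltonian \eqref{HP}. Independent spin flips at rate one correspond to $k(\s,\eta)=1+e^{-2t}\s\eta$. The constrained model is the Kac--Ising model in the fields $h\eta_x$, where $\tanh h=e^{-2t}$. Put $c_h=\cosh2h=\coth2t$. For $\b>1$ define $t_*(\b)$ by
$$\coth2t_*=\max_x\Theta(x),\qquad\Theta(x)=(2\b-1)\cosh x-x\sinh x.$$
This is the time at which the Curie--Weiss model loses the Gibbs property \cite{KL,FHM1}. For $\b\le3/2$ it equals $-\frac14\log(1-1/\b)$. We write $\mu_t$ for the transform of a translation-invariant Gibbs measure, and $\hat J$ for the Fourier transform of $J$.

\begin{thm}\label{ising}
Let $d\ge2$ and $\b>1$.
\begin{enumerate}
\item[(a)] For every $t>t_*(\b)$, with at most one exception, and for every Kac function, $\mu_t$ is non-Gibbs for all small $\g$.
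\item[(b)] For every $t<t_*(\b)$ there is a Kac function for which $\mu_t$ is Gibbs for all small $\g$.
\item[(c)] Let $\b<3/2$ and suppose that $\hat J$ takes a negative value. There are $\g_0>0$ and a neighborhood of $(\b,t_*(\b))$ in which the time-evolved measure is non-Gibbs for all $\g<\g_0$.
\end{enumerate}
\end{thm}

\begin{remark}
By (c), ${\rm nG}(\g)$ contains, for all small $\g$, a fixed non-empty open set on which the mean-field model is Gibbs. So \eqref{conj} is false, for example when $J$ is the normalized indicator of a ball or a cube. The possible exception in (a) is a time at which three global minimizers coexist.
\end{remark}

We identify $\nu'$ with its mean $\tau\in[-1,1]$. Direct computation gives
\begin{equation}\label{Mv}
\begin{split}
M_\tau(u)&:=\phi_\tau'(u)=\frac{\sinh2u+\tau\sinh2h}{\cosh2u+c_h},\qquad M_\tau'(u)=v(u,M_\tau(u)),\\
v(u,m)&:=\frac{2(\cosh2u-m\sinh2u)}{\cosh2u+c_h}=1+ab-m(a+b),
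\end{split}
\end{equation}
where $a=\tanh(u+h)$ and $b=\tanh(u-h)$. In particular $v(u,m)=1-m^2$ for $m\in\{a,b\}$. The derivative of the function $\Psi_\tau$ in \eqref{dual} has the sign of $T(m)-\tau\sinh2h$, where
\begin{equation}\label{T}
\begin{split}
T(m)&=m(\cosh2\b m+c_h)-\sinh2\b m,\\
T'(m)&=c_h-\Theta(2\b m)=(\cosh2\b m+c_h)\big(1-\b v(\b m,m)\big).
\end{split}
\end{equation}
For $t<t_*$ we have $T'>0$, so all minimizers are unique and the mean-field model is Gibbs.

\subsection{After the mean-field transition}
\begin{pf}[Proof of Theorem \ref{ising}(a)]
The function $\Delta$ in \eqref{visible} is never constant here. By Theorem \ref{main} it suffices to find $\tau\in(-1,1)$ with exactly two minimizers, both non-degenerate.

We have $\Theta'(x)=(2\b-2-x\coth x)\sinh x$, so $\Theta$ is unimodal on $[0,\infty)$. For $t>t_*$ there are thus $0\le m_1<m_2$ such that $T'<0$ on $(m_1,m_2)$ and $T'>0$ on $[0,m_1)\cup(m_2,\infty)$. Each of the last two intervals contains at most one local minimizer of $\Psi_\tau$. These are non-degenerate, and there are no other local minimizers in $[0,\infty)$.

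If $0$ is not a global minimizer of $\Psi_0$, then $\tau=0$ has the required property. For $m\ne0$ the value $\Psi_0(m)$ is strictly increasing in $c_h$, while $\Psi_0(0)=0$. So there is at most one time at which $0$ is a global minimizer without being the only one.

It remains to treat the case where $0$ is the only global minimizer of $\Psi_0$. For $\tau>0$ all global minimizers are positive, because $\phi_\tau(u)>\phi_\tau(-u)$ for $u>0$. At $\tau=1$ the minimizer is the positive root $m^\sharp$ of $m=\tanh(\b m+h)$. For $m\ge m^\sharp$ and $u=\b m$ we have $m\ge a$, and therefore
$$v(u,m)\le1-a^2<\frac a{u+h}<\frac1\b.$$
By \eqref{T}, $m^\sharp>m_2$. So the global minimizer lies in $[0,m_1)$ at $\tau=0$ and in $(m_2,\infty)$ at $\tau=1$. By connectedness, for some $\tau\in(0,1)$ both intervals contain one.
\end{pf}

\subsection{Gibbsianness by a contraction argument}
We construct a metric in which the constrained consistency equation is a contraction up to the mean-field time.

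\begin{lem}\label{weight}
If $t<t_*$, there is a concave $C^1$ function $w>0$ on $[-\b,\b]$ such that
\begin{equation}\label{wineq}
\b(1-m^2)w(u)<w(u)+w'(u)(\b m-u)\qquad\text{for }m=\tanh(u\pm h).
\end{equation}
\end{lem}
\begin{pf}
Let $w_0(u)=1/[\cosh(u+h)\cosh(u-h)]$. Then $w_0'=-(a+b)w_0$ and $w_0''=2(a^2+ab+b^2-1)w_0$, which is negative for $|u|\le h$. For every real $m$, by \eqref{Mv} and \eqref{T},
\begin{equation}\label{tangent}
w_0(u)+w_0'(u)(\b m-u)-\b v(u,m)w_0(u)=w_0(u)\big[1-\b v(u,u/\b)\big]>0.
\end{equation}
Let $w=w_0$ on $[-h,h]$, continued by its tangent lines. Then \eqref{tangent} proves \eqref{wineq} for $|u|\le h$.

By symmetry it remains to consider $u=h+y$ with $y>0$. Put $\theta=\tanh2h$. Then $w(u)=(1-\theta y)w_0(h)$. By \eqref{tangent} at $h$, the right side of \eqref{wineq} exceeds $\b(1-\theta m)w_0(h)$. So we need
$$(1-m^2)(1-\theta y)\le1-\theta m.$$
For $m=\tanh(2h+y)$ this follows from $m\ge\theta$, and for $m=\tanh y$ it follows from $y\ge m$. Finally, if $\b>h$, then \eqref{tangent} with $u=h$ and $m=1$ gives $w(\b)>0$.
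\end{pf}

\begin{pf}[Proof of Theorem \ref{ising}(b)]
\textbf{Step 1: A contraction.} For $p\in(0,1)$ let $f_\pm(u)=pu+(1-p)\b\tanh(u\pm h)$. These functions map $[-\b,\b]$ into itself. Expanding to first order in $1-p$ and using \eqref{wineq}, we find $p<1$ and $\theta>0$ such that $f_\pm'w\le(1-\theta)\,w\circ f_\pm$.

Fix a continuous Kac function $G$ and a configuration $\eta$. For $u:\Z^d\to[-\b,\b]$ define $\Phi(u)(x)=\sum_yG_\g(x-y)f_{\eta_y}(u_y)$. By concavity of $w$,
\begin{equation}\label{contr}
\sum_yG_\g(x-y)f'_{\eta_y}(u_y)w(u_y)\le(1-\theta)\,w\big(\Phi(u)(x)\big).
\end{equation}
Measure distances in $[-\b,\b]$ by $|\int_u^{u'}dy/w(y)|$. Integrating \eqref{contr} along geodesics shows that the distance between $\Phi(u)(x)$ and $\Phi(u')(x)$ is at most $1-\theta$ times the largest distance between $u_y$ and $u'_y$, for $y$ in the range of $x$. So $\Phi$ has a unique fixed point $u^*$.

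Put $J^\infty_\g=(1-p)\sum_{n\ge1}p^{n-1}G_\g^{*n}$. Writing $\mathbf G$ for convolution with $G_\g$, we have
\begin{equation}\label{resolvent}
u-\Phi(u)=(1-p\mathbf G)\big(u-\b J^\infty_\g*\tanh(u+h\eta)\big).
\end{equation}
Let $\psi_x=w(u^*_x)$ and $v_x=1-\tanh^2(u^*_x+h\eta_x)$. Apply the positive operator $(1-p\mathbf G)^{-1}$ to \eqref{contr} at $u=u^*$. This gives
\begin{equation}\label{super}
\b J^\infty_\g*(v\psi)\le(1-\theta)\psi.
\end{equation}
Given $\e>0$, truncate the series $(1-p)\sum_np^{n-1}G^{*n}$ far enough and normalize it. The result is a Kac function $J$ with $\|J_\g-J^\infty_\g\|_1\le\e$ for small $\g$. We show that this $J$ works for small $\e$. In the terms $C\e$ below, $C$ depends only on $\b,h,p$.

\medskip\noindent\textbf{Step 2: Concentration of the local fields.} Consider the constrained model in a box $\L$ of radius $R/\g$ around $x$, with any boundary condition. Put $u=\b J_\g*\s$. For $y$ whose range lies in $\L$ let
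$$Y=\sum_zJ_\g(y-z)\big(\s_z-\tanh(u_z+h\eta_z)\big).$$
We use an argument of Chatterjee \cite{Ch}. Let $Y^z$ be the value of $Y$ with $\s_z$ set to $+1$. Then $|Y-Y^z|=O(\g^d)$, and $\tanh(u_z+h\eta_z)$ is the conditional mean of $\s_z$. Hence, for $|s|\le\g^{-d}$,
$$|\E Ye^{sY}|=\Big|\sum_zJ_\g(y-z)\,\E\big(\s_z-\tanh(u_z+h\eta_z)\big)\big(e^{sY}-e^{sY^z}\big)\Big|\le O(\g^d)\,|s|\,\E e^{sY}.$$
It follows that $\P(|Y|>\e)\le2e^{-c\g^{-d}}$.

If $|Y|\le\e$ for all these $y$, then \eqref{resolvent} gives $|u-\Phi(u)|\le C\e$ on a slightly smaller box. For $R=R(\e)$ large, iterating the contraction yields $|u_x-u^*_x|\le C\e$. This bound therefore fails with probability $O(\g^{-d}e^{-c\g^{-d}})$, uniformly in $x$, $\eta$ and the boundary condition.

\medskip\noindent\textbf{Step 3: Uniqueness.} Let $\s^-\le\s^+$ be a monotone coupling of the minimal and maximal constrained Gibbs measures. The numbers $q_x=\P(\s^+_x\ne\s^-_x)$ do not depend on the coupling. For a given $x$, resample both configurations in $\L$ monotonically, and identically if they agree on the sites outside $\L$ that interact with $\L$. They disagree on these sites with probability $O(\g^{-d})\sup q$. By Step 2,
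$$q_x=\tfrac12\E\big[\tanh(u^+_x+h\eta_x)-\tanh(u^-_x+h\eta_x)\big]\le\b(v_x+C\e)(J_\g*q)(x)+o(1)\sup q.$$
The numbers $v_x$ and $\psi_x$ are bounded away from $0$ and $\infty$. By \eqref{super}, $A=\sup_xq_x/(v_x\psi_x)$ satisfies $A\le(1-\theta+C\e+o(1))A$. So $A=0$ for small $\e$ and $\g$, and the constrained Gibbs measure is unique for every $\eta$.

The factor by which $\pi_\L(\eta)$ changes when $\eta_0$ is flipped is the expectation of $e^{-2h\s_0\eta_0}$ under $\mu(\cdot|\eta_\L)$. This measure satisfies the constrained DLR equations in $\L$. By uniqueness and compactness the expectation converges uniformly in $\eta$ as $\L\uparrow\Z^d$. So $\mu_t$ has continuous positive conditional probabilities, and it is Gibbs \cite{EFS}.
\end{pf}

\subsection{Loss of Gibbsianness before the mean-field transition}
\begin{pf}[Proof of Theorem \ref{ising}(c)]
Theorem \ref{general} allows small changes of $\b$ and $t$. So it suffices to find a calibrated profile at $t=t_*$, where $c_h=2\b-1<2$. Comparison of power series shows that $M_0(u)<u/\b$ for $u>0$, and that $M_0(u)=u/\b-cu^3+O(u^5)$ with $c>0$. Take $R_0=2\b$, and let $W(z)$ be the truncated transform of $\phi_0$ minus $\b z^2/2$. Then
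\begin{equation}\label{quartic}
W'>0\ \text{ on }(0,3/2],\qquad W''(0)=W'''(0)=0<W''''(0).
\end{equation}
The set $\{\hat J<0\}$ is open. After rescaling $J$ we may assume that it contains some $\zeta\in2\pi\Z^d$. Choose $r_0$ with $\zeta\cdot r_0=\pi$. We use the profile $\tau(r)=\vartheta\cos(\zeta\cdot r)$ with small $\vartheta>0$.

\medskip\noindent\textbf{Step 1: Two solutions.} Monotone iteration from $\pm1$ gives the maximal and minimal solutions $m^\pm$ of
\begin{equation}\label{EL}
m(r)=M_{\tau(r)}(\b J*m(r)).
\end{equation}
They are continuous and periodic, and $m^-(r)=-m^+(r+r_0)$. Comparison with the constant profiles $\pm\vartheta$ shows that $m^\pm\to0$ uniformly as $\vartheta\to0$.

Suppose that $m^+=m^-=m$. Then $m(r+r_0)=-m(r)$. On continuous periodic functions with this symmetry the operator $1-J*$ is invertible, since $J*$ is compact and fixes only the constants. Expanding \eqref{EL} therefore gives
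$$m=\frac{\tanh h}{1-\hat J(\zeta)}\,\tau+O(\vartheta^3),\qquad u:=\b J*m=\b\hat J(\zeta)m+O(\vartheta^3).$$
By \eqref{Mv},
$$\b v(u,m)=1+(2-1/\b)u^2-2mu+O(\vartheta^4).$$
As $\hat J(\zeta)<0$, both quadratic terms are positive multiples of $\tau^2$ to leading order. Hence $\int_Q(1/v-\b)<0$ for small $\vartheta$.

This integral is the second variation at $m$, in the constant direction, of the functional $\int_Q[\phi_r^*(m)+\mathfrak h(m)]$ on periodic functions. So $m$ does not minimize the functional. But a minimizer exists by weak lower semicontinuity, and it solves \eqref{EL}. This contradicts $m^+=m^-$.

Put $\bar m=(m^++m^-)/2$, $\psi=(m^+-m^-)/2$, $\psi_0=\max\psi>0$ and $\chi=\psi/\psi_0$. By \eqref{EL}, $\chi=(1+o(1))J*\chi$ as $\vartheta\to0$. By compactness, every limit of $\chi$ is fixed by $J*$. Hence $\chi\to1$ uniformly.

We take $m^1=m^+$, $m^2=m^-$ and $u^s=\b J*m^s$. Then $u^1>u^2$, so $\Delta_r(+1)>\Delta_r(-1)$, and condition (iii) holds.

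\medskip\noindent\textbf{Step 2: The calibration.} Write $m=\bar m+z\chi$, so that $m^\pm$ correspond to $z\equiv\pm\psi_0$. Define
\begin{align*}
V(r,z)&=I_r(\bar m+z\chi)-\b z\chi\,J*\bar m-\tfrac\b2z^2\chi\,J*\chi,\qquad\bar V(z)=\int_QV(r,z)dr,\\
\mathcal D(z)&=\frac\b4\int_Qdr\int J(r-r')\chi(r)\chi(r')\big(z(r)-z(r')\big)^2dr',\\
e(m)&=\mathcal D(z)+\int_QV(r,z(r))dr-\bar V(\psi_0).
\end{align*}
Expanding the square in $\mathcal D$ verifies (i). By \eqref{EL}, $\partial_zV(r,\pm\psi_0)=0$ for all $r$. Also $V(r+r_0,z)=V(r,-z)$, so $\bar V$ is even. These two facts give the upper bound in (ii).

For the lower bound, chaining cubes of side $\rho$ gives
$$\mathcal D(z)\ge c_1\int_{Q^+}(z-\bar z)^2,\qquad\bar z=\int_Qz,$$
with $c_1>0$ independent of $\vartheta$. As $\vartheta\to0$, $V(r,\cdot)\to W$ uniformly in $r$, in $C^1$ on bounded sets and in $C^4$ near $0$. By \eqref{quartic} there is $c_2>0$ with the following property. For any $\e>0$ we can choose first $z_0$ and then $\vartheta$ so small that $\psi_0<z_0$ and
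$$\partial_z^4V\ge24c_2,\qquad|\partial_z^3V|\le2\e,\qquad\partial_z^2V\ge-2\e\qquad\text{for }|z|\le z_0,$$
while ${\rm sign}(z)\,\partial_zV$ is bounded below by a positive constant for $z_0\le|z|\le3/2$.

Let $y$ be $z$ truncated to $[-z_0,z_0]$. Then $\mathcal D(y)\le\mathcal D(z)$ and $V(r,z)\ge V(r,y)+c(z-y)^2$. The function $\partial_zV(r,\cdot)$ vanishes at $\pm\psi_0$, and $\bar V'$ vanishes at $0$ and $\pm\psi_0$. The remainder formula for polynomial interpolation gives, with $\bar y=\int_Qy$,
$$|\partial_zV(r,\bar y)|\le\e|\bar y^2-\psi_0^2|,\qquad\bar V(\bar y)-\bar V(\psi_0)\ge c_2(\bar y^2-\psi_0^2)^2.$$
Expand $V(r,y)$ around $\bar y$ and write $\|\cdot\|$ for the norm of $L^2(Q)$. We obtain
$$e(m)\ge\tfrac12\mathcal D(z)+c\|z-y\|^2+\big(\tfrac{c_1}2-\e\big)\|y-\bar y\|^2-\e|\bar y^2-\psi_0^2|\,\|y-\bar y\|+c_2(\bar y^2-\psi_0^2)^2.$$
For small $\e$ the mixed term is absorbed by its two neighbors. Since $(\bar y^2-\psi_0^2)^2\ge\psi_0^2\min_\pm(\bar y\mp\psi_0)^2$, it follows that
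$$e(m)\ge c(\vartheta)\min_\pm\int_{Q^+}(z\mp\psi_0)^2.$$
This is the lower bound in (ii), because $m-m^\pm=\chi(z\mp\psi_0)$.
\end{pf}

\section{Examples}\label{s5}

\subsection{Rotators under diffusive time-evolution}
Let $S=S'$ be the unit sphere in $\R^q$ with the uniform measure, $g(\s)=\s$ and $F=-\b|m|^2/2$. Let $k$ be the heat kernel at time $t$. Short-time Gibbsianness of the mean-field model was shown in \cite{KO}. For nearest-neighbor planar rotators, loss of Gibbsianness was proved in \cite{ER} by an argument that does not extend to $q\ge3$ \cite{EKOR}.

\begin{cor}
Let $q\ge2$, $d\ge2$ and $\b>q$. There is $t_0$ such that, for every $t>t_0$ and every Kac function, the time-evolved translation-invariant Gibbs measures are non-Gibbs for all small $\g$.
\end{cor}
\begin{pf}
Put $\e=qe^{-(q-1)t}$. The expansion in spherical harmonics gives $k=1+\e\,\s\cdot\eta+o(\e^2)$. Let $z(u)=\int e^{u\cdot\s}\a(d\s)$ and $n(u)=\nabla\log z(u)$. Take $\nu'$ uniform on the equator $\{\eta_1=0\}$. Then, in $C^2$ on bounded sets,
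$$\Psi_{\nu'}(m)=\tfrac\b2|m|^2-\log z(\b m)+\frac{\e^2}{2(q-1)}\sum_{j=2}^qn_j(\b m)^2+o(\e^2).$$
For $\b>q$ the first two terms are minimal on a sphere of positive radius, with positive radial second derivative. This is the classical mean-field picture, and follows because $|n(u)|/|u|$ decreases from $1/q$ with negative derivative.

On that sphere the third term has exactly two minima, at the poles, and they are non-degenerate. So for small $\e$ the global minimizers of $\Psi_{\nu'}$ are two non-degenerate points near the poles, exchanged by the reflection in the equator. The function $\Delta$ is odd under this reflection, and it is non-zero at the poles. Hence $\nu'$ is a coexistence point and Theorem \ref{main} applies.
\end{pf}

\subsection{Decimation}
Let $S$ be finite, and suppose that $g$ has non-singular covariance under $\a$. Retain only the spins on $b\Z^d$, $b\ge2$. We regard each cube of side $b$ as one spin, replace $g$ by its average over the cube, and let $\eta$ be the retained component. The Hamiltonian then takes the form \eqref{HM} or \eqref{HP}, with $b^dF$ and $b\g$ in place of $F$ and $\g$, up to a term of size $o(1)$ per site. So Theorem \ref{main} applies to decimations, with or without symmetry.

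For the Ising model put $p=1-b^{-d}$. At $\tau=0$ we have $\Psi(m)=b^d[\b m^2/2-p\log\cosh\b m]$, which gives a coexistence point when $\b p>1$. When $\b p<1$ and $\g$ is small, Dobrushin's uniqueness condition holds for every conditioning. The threshold for non-Gibbsianness therefore converges to $\b=1/p$ in all dimensions $d\ge2$, as predicted in \cite{EK}.

\section{Appendix}
\subsection{Proof of Proposition \ref{block}}
We use the notation of Section \ref{blocks}. Constants $C$ depend only on $d,\kappa,K$. We assume that $\d$ and $\e/\d$ are small and that $N\ge1/\e$ is large. Two sites are adjacent if their $\ell^\infty$-distance is one, and connectedness refers to this adjacency.

Let $Z^s(\L)$ be the integral \eqref{Z} restricted to configurations with label $s$ on $\partial\L$. Let $\P^s_\L$ and $\E^s_\L$ be the corresponding probability and expectation. We call $\L$ \emph{$s$-regular} if $\P^s_\L(\ell(\xi_i)\ne s)\le\e$ for all $i\in\L$. A word is \emph{stable} if all finite subsets of its slab are $s$-regular for both $s$. Subwords of stable words are stable.

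\begin{lem}\label{hole}
If $\L$ is $s$-regular, then $\E^s_\L D_s(\xi_i)\le C\e$ for all $i\in\L$.
\end{lem}
\begin{pf}
We use the hole-filling device of elliptic regularity theory \cite{Wi}. Let $V_r=\L\cap(i+[-r,r]^d)$, and let $G$ be the event that all labels in $V_r$ equal $s$. Condition on the variables outside $V_r$.

Bound the conditional partition function from below by restricting to $\{\ell=s,\,D_s\le\e\}$ in $V_r$, using (B1) and the upper bound in (B2). Bound the integral of $1_G\exp(\kappa N\sum_{V_r}D_s)$ from above by (B1) and $U\ge-\e$. The terms $b_s$ cancel, and we get $\E^s_\L[1_Ge^{NY}]\le1$ for
$$Y=\kappa\sum_{j\in V_r}D_s(\xi_j)-3^dK\sum_{j\in V_{r+2}\setminus V_r}D_s(\xi_j)-C\e(r+1)^d.$$
Thus $\E^s_\L[1_GY]\le1/N$. Moreover $\E^s_\L[1_{G^c}Y]\le\kappa K\e|V_r|^2$ by regularity.

So $a_r=\sum_{j\in V_r}\E^s_\L D_s(\xi_j)$ satisfies $\kappa a_r\le3^dK(a_{r+2}-a_r)+C\e(r+1)^{2d}$. Equivalently,
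$$a_r\le\theta a_{r+2}+C\e(r+1)^{2d},\qquad\theta=\frac{3^dK}{3^dK+\kappa}<1.$$
The sequence $a_r$ is bounded, and iteration gives $a_0\le C\e$.
\end{pf}

\begin{lem}\label{glue}
Let $\L$ be the disjoint union of $s$-regular sets $\L_j$, and put $T=\L^\circ\setminus\bigcup_j\L_j^\circ$. Then
$$\log Z^s(\L)\ge\sum_j\log Z^s(\L_j)-CN\e|T|.$$
\end{lem}
\begin{pf}
Since $\partial\L\subset\bigcup_j\partial\L_j$, the ratio $Z^s(\L)/\prod_jZ^s(\L_j)$ is at least the expectation of $\exp(-N\sum_{i\in T}U_i)$ under $\bigotimes_j\P^s_{\L_j}$. Apply Jensen's inequality, (B2) and Lemma \ref{hole}.
\end{pf}

The next lemma is the key point. It gives one additive approximation that is valid for volumes of every shape.

\begin{lem}\label{additive}
If $\o$ is stable, there are numbers $w^s(1),\dots,w^s(|\o|)$ such that, for all finite $\L$ in its slab,
\begin{equation}\label{addest}
\Big|\frac1N\log Z^s(\L)-\sum_{i\in\L}w^s(i_1)\Big|\le C\e|\partial\L|.
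\end{equation}
\end{lem}
\begin{pf}
Let $\Gamma=\L_M(\o)$, order its sites, and work under $\P^s_\Gamma$. Let $h_i$ be the expected relative entropy, with respect to $\lambda_i$, of the conditional law of $\xi_i$ given the earlier variables. Put
$$w_i=-\frac{h_i}N-1_{\{i\in\Gamma^\circ\}}\E^s_\Gamma U_i,\qquad w(\L)=\sum_{i\in\L}w_i.$$
The chain rule gives $N^{-1}\log Z^s(\Gamma)=w(\Gamma)$.

Conditioning on fewer variables lowers the expected relative entropy. This has two consequences. First, the marginal of $\P^s_\Gamma$ on any set $\L'$ has relative entropy at most $\sum_{i\in\L'}h_i$. Second, $h_i$ is at least the relative entropy of the law of $\xi_i$. By regularity and (B1), the latter is at least $-N(b_s(\o_{i_1})+C\e)$. Hence $w_i\le b_s(\o_{i_1})+C\e$.

Let $\L\subset\Gamma$ and $A=\partial\L\cap\Gamma^\circ$. We apply the Gibbs variational principle for $Z^s(\L)$ with the following trial measure. On $\L\setminus A$ take the marginal of $\P^s_\Gamma$. Independently, at each $i\in A$, take $\lambda_i$ conditioned on $\{\ell=s,\,D_s\le\e\}$. This measure has label $s$ on all of $\partial\L$.

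By (B1), each $i\in A$ contributes at least $N(b_s(\o_{i_1})-\e)\ge N(w_i-C\e)$ to the entropy. The expectation of $U_i$ is the same as under $\P^s_\Gamma$ unless $i+B$ meets $A$. In that case both expectations are $O(\e)$, by (B2) and Lemma \ref{hole}. Therefore
\begin{equation}\label{lower}
N^{-1}\log Z^s(\L)\ge w(\L)-C\e|\partial\L\cap\Gamma^\circ|.
\end{equation}
Apply \eqref{lower} to $\Gamma\setminus\L$, noting that $|\partial(\Gamma\setminus\L)\cap\Gamma^\circ|\le3^d|\partial\L|$. Lemma \ref{glue} then gives
$$N^{-1}\log Z^s(\L)\le w(\Gamma)-N^{-1}\log Z^s(\Gamma\setminus\L)+C\e|\partial\L|\le w(\L)+C\e|\partial\L|.$$
So \eqref{addest} holds for $\L\subset\Gamma$ with $w(\L)$ in place of the sum. Taking singletons shows that the $w_i$ are uniformly bounded.

Finally, $Z^s(\L)$ is invariant under translations parallel to the slab. Average over all such translates of $\L$ inside $\Gamma$, and let $M\to\infty$ along a subsequence on which the average of $w_i$ over each layer converges.
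\end{pf}

For any word define
$$p^s(\o)=\limsup_{M\to\infty}\frac{\log Z^s(\L_M(\o))}{NM^{d-1}},\qquad f(\o)=p^1(\o)-p^2(\o).$$
Let $\|\o\|$ be the maximum of $|f|$ over all subwords of $\o$, where subwords consist of consecutive letters. By (B1), $|f(\pm)\mp\d|\le2\e$.

Let $\o$ be stable. By Lemma \ref{additive}, the value of $p^s$ on any subword is within $C\e$ of the sum of $w^s$ over its layers. The same holds with $\liminf$ in place of $\limsup$. In particular
\begin{equation}\label{almost}
\Big|p^s(\o)-\sum_{j=1}^np^s(\o^{(j)})\Big|\le Cn\e\qquad\text{if }\o=\o^{(1)}\cdots\o^{(n)}.
\end{equation}
A finite set $V$ is a disjoint union of at most $|\partial V|$ segments in the first coordinate direction. On each segment the sum of $w^1-w^2$ is at most $\|\o\|+C\e$ in absolute value. So, for $V$ in the slab of a stable word,
\begin{equation}\label{balance}
|\log Z^1(V)-\log Z^2(V)|\le N(\|\o\|+C\e)|\partial V|.
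\end{equation}

\begin{lem}\label{peierls}
Let $\o^\circ$ be $\o$ without its first and last letters. If $\|\o^\circ\|\le\kappa/4$, then $\o$ is stable.
\end{lem}
\begin{pf}
We use induction on $|\o|$, and for fixed $\o$ induction on $|\L|$. If $\L^\circ=\emptyset$ there is nothing to prove, and this covers $|\o|\le2$. By the first induction $\o^\circ$ is stable, so \eqref{balance} holds for every $V\subset\L^\circ$. We treat $s=1$; the other case is identical.

Suppose that $i\in\L$ has label $2$. Take the connected cluster of label $2$ containing $i$, and add to it all components of its complement that are contained in $\L$. The resulting set $V$ has these properties:
\begin{itemize}
\item $V$ is connected and $i\in V\subset\L^\circ$;
\item every component of $\Z^d\setminus V$ meets $\Z^d\setminus\L$;
\item the labels are $2$ on $\partial V$ and $1$ on $\partial(\L\setminus V)$.
\end{itemize}
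Let $T=\L^\circ\setminus(V^\circ\cup(\L\setminus V)^\circ)$. Then $T\supset\partial V$, and $U_j\ge\kappa$ for all $j\in T$. The sets $V$ and $\L\setminus V$ are smaller than $\L$, hence regular. By Lemma \ref{glue} and \eqref{balance}, a given $V$ occurs with probability at most
$$e^{-\kappa N|T|}\,\frac{Z^2(V)Z^1(\L\setminus V)}{Z^1(\L)}\le e^{-(\kappa-C\e)N|T|}\,\frac{Z^2(V)}{Z^1(V)}\le e^{-\kappa N|\partial V|/2}\le x^{b(V)}.$$
Here $b(V)$ is the number of adjacent pairs with exactly one site in $V$, and $x=\exp(-3^{-d}\kappa N/2)$.

It remains to sum over $V$. Call a finite set $H$ \emph{simple} if $H$ and its complement are connected. The boundary of a simple set is connected \cite{Ti}. So for $d\ge2$ the usual Peierls count shows that at most $C^n$ simple sets $H\ni0$ have $b(H)=n$. For large $N$ it follows that
$$\Sigma:=\sum_{H\ni0\text{ simple}}x^{b(H)}\le\e.$$
The set $V$ is obtained from a simple set $\bar V\ni i$ by removing disjoint simple holes $H_1,H_2,\dots$, and $b(V)=b(\bar V)+\sum_jb(H_j)$. The holes cover $\bar V\setminus\L$, and each hole meets this set.

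Order $\bar V\setminus\L$, and number the holes so that $H_j$ contains the first point not covered by $H_1,\dots,H_{j-1}$. Given $\bar V$ and the earlier holes, $H_j$ then contains a prescribed point, and the sum over it is at most $\Sigma\le1$. By backward induction the sum over all families of holes is at most $1$. The sum over $\bar V$ is at most $\Sigma\le\e$. So $\L$ is $1$-regular.
\end{pf}

By \eqref{almost} there is a constant $C_2$ such that $|f(\o\o')-f(\o)-f(\o')|\le C_2\e$ whenever $\o\o'$ is stable. We claim that
\begin{equation}\label{concat}
\|\o\o'\|\le\|\o\|+\|\o'\|+C_2\e\qquad\text{if the right side is at most }\kappa/4.
\end{equation}
This follows by induction on the length of a subword crossing the junction. All shorter subwords obey the bound, so the subword is stable by Lemma \ref{peierls}, and $f$ is additive on it up to $C_2\e$.

\begin{lem}\label{steer}
Let $5C_2\e\le t\le\kappa/28$, and let $y^\pm$ be words with $\|y^\pm\|\le t$ and $\pm f(y^\pm)\ge C_2\e$. For every $n$ there is a concatenation $Y_n$ of $n$ words from $\{y^+,y^-\}$ with $\|Y_n\|\le5t$.
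\end{lem}
\begin{pf}
Start with $Y_1=y^+$. Append $y^+$ to $Y_j$ if $f(Y_j)\le0$, and append $y^-$ otherwise. Suppose that $\|Y_j\|\le5t$ and that $|f(Y_i)|\le t+C_2\e$ for $i\le j$. By \eqref{concat} and Lemma \ref{peierls}, $Y_{j+1}$ is stable. The choice of sign gives $|f(Y_{j+1})|\le t+C_2\e$.

Every prefix of $Y_{j+1}$ consists of some $Y_i$, possibly empty, followed by a subword of $y^\pm$. So it has $|f|\le2t+2C_2\e$. Every subword is a difference of two prefixes, so it has $|f|\le4t+5C_2\e\le5t$.
\end{pf}

We can now finish the proof of Proposition \ref{block}. Lemma \ref{steer}, applied to the two letters with $t=2\d$, gives a word $v$ of length $R$ with $\|v\|\le10\d$. By \eqref{concat}, Lemma \ref{peierls} and \eqref{almost}, the words $\o^\pm=v(\pm)^{30}v$ are stable and satisfy
$$\|\o^\pm\|\le51\d,\qquad\pm f(\o^\pm)\ge30\d-20\d-C\e\ge\d.$$
A second application of Lemma \ref{steer}, with $t=51\d$, gives a stable word $\Omega=\o^{a_1}\cdots\o^{a_n}$.

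Since $U$ is bounded and (B1) holds, $Z^s(\L)\le Z(\L)\le Z^s(\L)e^{CN|\partial\L|}$. So for large $M$ we have $P_M(\Omega)\le p^s(\Omega)+C$ for both $s$. Put $\bar p=(p^1+p^2)/2$. Averaging over $s$ and using \eqref{almost}, we get
$$P_M(\Omega)\le n_+\bar p(\o^+)+n_-\bar p(\o^-)+Cn\e+C.$$
On the other hand, glue $n$ copies of $\L_M(\o^+)$ in phase $1$, or $n$ copies of $\L_M(\o^-)$ in phase $2$. By Lemma \ref{glue}, for large $M$,
\begin{align*}
P_M((\o^+)^n)&\ge n\big(p^1(\o^+)-C\e\big)\ge n\big(\bar p(\o^+)+\d/2-C\e\big),\\
P_M((\o^-)^n)&\ge n\big(p^2(\o^-)-C\e\big)\ge n\big(\bar p(\o^-)+\d/2-C\e\big).
\end{align*}
The left side of \eqref{nonadd} is therefore at least $n\d/2-Cn\e-C$. For small $\e/\d$ this is at least $n\d/4-C_0$.\hfill$\Box$

\end{document}
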